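\documentclass{amsart}

\usepackage{a4wide,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}}
\newcommand{\nks}{\ensuremath{\mathbb{S}^3\times\mathbb{S}^3}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Lagrangian circle bundles over minimal surfaces]{Lagrangian submanifolds of the nearly K\"ahler $\mathbb{S}^3\times\mathbb{S}^3$ as circle bundles over minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekta\c s, Moruz, Van der Veken and Vrancken classified the Lagrangian immersions $(p,q)$ into the nearly K\"ahler $\nks$ for which $p$ never has rank three. We give a short proof of their theorem. Wherever $dp\neq0$, the submanifold is described by one equation, $qnq^{-1}=m$, in which $n$ is the Gauss map of a minimal surface in $\Sp^3$ and $m$ is an antiholomorphic map from that surface to $\Sp^2$. The three families of the classification arise from this equation by choosing coordinates.
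\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold is nearly K\"ahler if $(\tilde\nabla_XJ)X=0$ for every tangent vector $X$. The theory goes back to Gray (\cite{Gray}), and Butruille (\cite{Butruille}) proved that $\nks$ is one of just four homogeneous strict examples in dimension six. A three-dimensional submanifold of such a space is Lagrangian if $J$ sends its tangent spaces to its normal spaces. Examples in $\nks$ were found in \cite{SS} and \cite{MS}. The totally geodesic ones were determined in \cite{ZDHVW} and those of constant curvature in \cite{DVW}; see \cite{Anarella} for a survey.

In \cite{BMVV}, Bekta\c s, Moruz, Van der Veken and Vrancken treated the non-totally geodesic Lagrangian immersions $f=(p,q)$ such that $p$ has nowhere maximal rank. They constructed three families from minimal surfaces in $\Sp^3$ and proved that, on an open dense set, there are locally no others. Their proof, the only one we know of, diagonalises an almost product structure along $f$ and expresses the connection through the resulting angle functions and the cubic form. It then solves nine Codazzi equations in each of three cases and checks the integrability of three systems for $q$.

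The proof given here uses neither the connection nor the Codazzi equations of the Lagrangian submanifold. Let $N$ be the unit normal of the surface traced out by $p$, and let $n=p^{-1}N$. The Lagrangian condition shows at once that $m=qnq^{-1}$ is constant on the fibres of $p$. So these fibres are arcs of circles, with an angle $\theta$ as parameter. What remains of the Lagrangian condition is a linear relation between $1$, $\cos2\theta$ and $\sin2\theta$. Its coefficients vanish exactly when the surface is minimal and $m$ is antiholomorphic. The Liouville equation of \cite{BMVV} expresses that $|dm|^2$ has curvature one, and their exceptional example is the case of constant $m$.

Separating a condition according to its dependence on a fibre variable is the method of Harvey and Lawson for normal bundles of austere submanifolds (\cite{HL}). Lagrangian submanifolds fibred by circles were described by Lotay in $\Sp^6$ (\cite{Lotay}) and by Storm in twistor spaces (\cite{Storm}). When the minimal surface is a great sphere, our picture is close to the holomorphic description of volume-preserving great circle flows by Gluck and Gu (\cite{GG}); these flows were linked to $\nks$ in \cite{MS}.

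Section \ref{prelim} fixes the notation. The argument just outlined is Theorem \ref{bundle} in Section \ref{results}, and Section \ref{reverse} converts it into the explicit systems of \cite{BMVV}. The resulting existence and classification theorems are collected in Section \ref{conclusion}.

\section{Preliminaries}\label{prelim}

We view $\Sp^3$ as the group of unit quaternions and $\Sp^2$ as the set of imaginary ones. On a tangent vector $Z=(p\alpha,q\beta)$ at $(p,q)$, with $\alpha,\beta$ imaginary, the nearly K\"ahler structure is
\begin{equation}\label{Jg}
JZ=\tfrac1{\sqrt3}\bigl(p(2\beta-\alpha),\,q(\beta-2\alpha)\bigr),\qquad
g(Z,Z)=\tfrac23\bigl(|\alpha|^2+|\beta|^2+|\alpha-\beta|^2\bigr).
\end{equation}
It is invariant under left translations of either factor, and
$g(JZ,Z')=\frac2{\sqrt3}(\langle\beta,\alpha'\rangle-\langle\alpha,\beta'\rangle)$.
For an immersion $f=(p,q)$ of a three-manifold $M$, we now let $\alpha=p^{-1}dp$ and $\beta=q^{-1}dq$ denote one-forms. Then $f$ is Lagrangian if and only if the two-form
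\begin{equation}\label{Omega}
\Omega(X,Y)=\langle\alpha(X),\beta(Y)\rangle-\langle\alpha(Y),\beta(X)\rangle
\end{equation}
vanishes. This form of the condition is also used in \cite{BMVV2}.

We identify $\C$ with $\R+\R i$, so that the imaginary quaternions are $\R i\oplus\C j$. For $c,c'\in\C$ we have $jc=\bar cj$ and $\langle cj,c'j\rangle=\re(\bar cc')$. For any map $a$ into $\Sp^3$ we write
\[
a^{-1}da=iA_a+B_aj,
\]
with a real one-form $A_a$ and a complex one-form $B_a$. If $b$ is another such map and $\tau$ is a real function, the product rule gives
\begin{gather}
d(aia^{-1})=-2a\,(iB_aj)\,a^{-1},\label{hopf}\\
A_{ae^{i\tau}}=A_a+d\tau,\qquad B_{ae^{i\tau}}=e^{-2i\tau}B_a,\label{gauge}\\
(ba^{-1})^{-1}d(ba^{-1})=a\,(b^{-1}db-a^{-1}da)\,a^{-1}.\label{quot}
\end{gather}
The form $\eta=a^{-1}da$ satisfies the Maurer--Cartan equation $d\eta+\eta\wedge\eta=0$. For $\eta=iA+Bj$ this equation reads
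\begin{equation}\label{MC}
dB=-2iA\wedge B,\qquad i\,dA=B\wedge\bar B.
\end{equation}
Conversely, on a simply connected manifold every solution of \eqref{MC} comes from a map $a$, unique up to a left translation. If $\re B$ and $\im B$ are pointwise independent, then at most one real form $A$ satisfies the first equation in \eqref{MC}.

\section{Results}\label{results}

\subsection{Surfaces in $\Sp^3$ and antiholomorphic maps to $\Sp^2$}\label{surfaces}

Throughout, $U\subset\C$ is a simply connected domain with coordinate $z=u+iv$. For a real function $\phi$ on $U$ we put ${*d\phi}=\phi_u\,dv-\phi_v\,du$, so that
\begin{equation}\label{star}
{*d\phi}\wedge dz=i\,d\phi\wedge dz,\qquad {*d\phi}\wedge d\bar z=-i\,d\phi\wedge d\bar z,\qquad d{*d\phi}=\Delta\phi\,du\wedge dv.
\end{equation}

Let $p:U\to\Sp^3$ be a conformal immersion with metric $\lambda^2|dz|^2$, where $\lambda=\sqrt2e^{\omega/2}$. Set
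\begin{equation}\label{frame}
\alpha_2=p^{-1}p_u,\qquad\alpha_3=p^{-1}p_v,\qquad n=\tfrac12e^{-\omega}\,\alpha_2\times\alpha_3.
\end{equation}
Then $N=pn$ is the unit normal, and the Gauss map $n$ does not depend on the choice of the positively oriented coordinate. Let $W$ be the shape operator, so that $dN=-dp\circ W$. Let $H$ be the mean curvature, $\sigma$ the second fundamental form and $Q=\sigma(\partial_z,\partial_z)$. Splitting $W$ into its trace and trace-free parts gives $dz\circ W=H\,dz+e^{-\omega}\bar Q\,d\bar z$.

Choose $a:U\to\Sp^3$ such that conjugation by $a$ carries $(i,j,k)$ to $(n,\alpha_2/\lambda,\alpha_3/\lambda)$, that is,
\begin{equation}\label{lift}
n=aia^{-1},\qquad\alpha=\lambda\,a\,(dz\,j)\,a^{-1}.
\end{equation}

\begin{lemma}\label{lema}
We have $A_a=\frac14{*d\omega}$ and $B_a=-\frac\lambda2\bigl((1+iH)\,dz+ie^{-\omega}\bar Q\,d\bar z\bigr)$.
\end{lemma}

\begin{proof}
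From $n=p^{-1}N$ we get $dn=-\alpha n-\alpha\circ W$, hence $a^{-1}(dn)a=\lambda(i\,dz-dz\circ W)j$. Comparison with \eqref{hopf} gives $B_a$. Next, \eqref{lift} shows that $A_{pa}=A_a$ and $B_{pa}=B_a+\lambda\,dz$. Subtracting the first equations \eqref{MC} for $pa$ and for $a$, we find $d(\lambda\,dz)=-2iA_a\wedge\lambda\,dz$. By \eqref{star}, the real solution is $A_a=\frac14{*d\omega}$.
\end{proof}

We recall the classical facts about minimal surfaces. If $H=0$, then $Q\,dz^2$ is holomorphic, so near a point where $Q\ne0$ we can choose $z$ with $Q=-1$. The Gauss equation is then $\Delta\omega=-8\sinh\omega$, and each solution on $U$ determines such a surface up to congruence.

A map $m:U\to\Sp^2$ is \emph{antiholomorphic} if $m_v=-m\times m_u$; constant maps are included. Any map $m$ can be written as $m=bib^{-1}$ with $b:U\to\Sp^3$, and we call $b$ a lift of $m$. Since $i\times(cj)=icj$, formula \eqref{hopf} shows that
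\begin{equation}\label{anti}
m\text{ is antiholomorphic}\quad\Longleftrightarrow\quad d\bar z\wedge B_b=0.
\end{equation}
The next lemma is Liouville's solution of his equation, in the present notation.

\begin{lemma}\label{lemb}
Let $m:U\to\Sp^2$ be antiholomorphic without critical points, and write $|dm|^2=\frac12e^\mu|dz|^2$. Then $\Delta\mu=-e^\mu$, and $m$ has a lift $b$ with
\begin{equation}\label{AbBb}
A_b=-\tfrac14{*d\mu},\qquad B_b=\tfrac i{2\sqrt2}\,e^{\mu/2}\,d\bar z.
\end{equation}
Every solution of $\Delta\mu=-e^\mu$ on $U$ arises in this way.
\end{lemma}

\begin{proof}
As $|dm|=2|B_b|$, by \eqref{anti} and \eqref{gauge} we can choose $b$ so that $B_b$ is as stated. For this $B_b$, the first equation in \eqref{MC} is equivalent to $A_b=-\frac14{*d\mu}$, by \eqref{star}. The second then reads $-\frac i4\Delta\mu=\frac i4e^\mu$. Conversely, if $\Delta\mu=-e^\mu$, the forms \eqref{AbBb} satisfy \eqref{MC}. They therefore come from a map $b$, and we take $m=bib^{-1}$.
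\end{proof}

\subsection{From the Lagrangian immersion to a circle bundle}\label{direct}

\begin{lemma}\label{rank}
If $f=(p,q)$ is a Lagrangian immersion, then $p$ has rank one at no point.
\end{lemma}

\begin{proof}
Suppose that $X,Y,Z$ is a basis of a tangent space with $\alpha(X)=\alpha(Y)=0\neq\alpha(Z)$. The vectors $\beta(X),\beta(Y)$ are independent because $f$ is an immersion, and they are orthogonal to $\alpha(Z)$ because $\Omega=0$. At this point the Maurer--Cartan equation gives $d\alpha=0$ and $d\beta(X,Y)=-2\beta(X)\times\beta(Y)$. Hence
\[
d\Omega(X,Y,Z)=2\langle\alpha(Z),\beta(X)\times\beta(Y)\rangle\neq0,
\]
which contradicts $\Omega=0$.
\end{proof}

Let $p:S\to\Sp^3$ be any immersion of an oriented surface, with Gauss map $n$, and let $m:S\to\Sp^2$ be any smooth map. Define
\[
L(p,m)=\{(z,q)\in S\times\Sp^3\ :\ q\,n(z)\,q^{-1}=m(z)\}.
\]
Locally, take $a$ as in \eqref{lift} and a lift $b$ of $m$. The equation says that $b^{-1}qa$ commutes with $i$, so its solutions are
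\begin{equation}\label{q}
q=b(z)\,e^{i\theta}\,a(z)^{-1},\qquad\theta\in\R.
\end{equation}
Thus $L(p,m)$ is a circle bundle over $S$. It is immersed in $\nks$ by $(z,q)\mapsto(p(z),q)$.

\begin{theorem}\label{bundle}
If $p$ is minimal and $m$ is antiholomorphic, then $L(p,m)$ is Lagrangian. Conversely, a Lagrangian immersion whose first component has constant rank two is, near each point, an open part of such an $L(p,m)$.
\end{theorem}

\begin{proof}
First let $p$ and $m$ be arbitrary. By \eqref{gauge} and \eqref{quot}, the map \eqref{q} satisfies
\begin{equation}\label{beta}
\beta=a\,\bigl(i\,(d\theta+A_b-A_a)+(e^{-2i\theta}B_b-B_a)\,j\bigr)\,a^{-1}.
\end{equation}
Together with \eqref{lift} and Lemma \ref{lema}, this gives
\begin{equation}\label{key}
\Omega=\lambda\re\bigl(d\bar z\wedge(e^{-2i\theta}B_b-B_a)\bigr)
=\lambda\re\bigl(e^{-2i\theta}\,d\bar z\wedge B_b\bigr)-\lambda^2H\,du\wedge dv.
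\end{equation}
In view of \eqref{anti}, the first statement follows.

Now let $f=(p,q)$ be Lagrangian with $p$ of rank two. Locally we may take $M=U\times I$, where $I$ is an interval and $p$ is a conformal immersion of $U$, independent of the second variable. Let $T$ be tangent to $I$. As $\alpha(T)=0$, the equation $\Omega(T,\cdot)=0$ says that $\beta(T)$ is orthogonal to $\alpha_2$ and $\alpha_3$. So $\beta(T)$ is a multiple of $n$, and
\[
T(qnq^{-1})=q\,\bigl(\beta(T)n-n\beta(T)\bigr)\,q^{-1}=0.
\]
Hence $m=qnq^{-1}$ depends on $z$ only, and $f$ factors through $L(p,m)$. The map $M\to L(p,m)$ is an immersion between three-manifolds, so it is a local diffeomorphism. For each $z$, the form \eqref{key} therefore vanishes for all $\theta$ in some interval. Since $1,\cos2\theta,\sin2\theta$ are linearly independent there, $H=0$ and $d\bar z\wedge B_b=0$.
\end{proof}

\subsection{The explicit constructions}\label{reverse}

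It remains to write \eqref{beta} in the coordinates of \cite{BMVV}. Let $p:U\to\Sp^3$ be minimal and $m$ antiholomorphic. If $Q=-1$, Lemma \ref{lema} turns \eqref{beta} into
\begin{equation}\label{beta2}
\begin{gathered}
\beta=\bigl(d\theta+A_b-\tfrac14{*d\omega}\bigr)\,n+\tfrac12(\re\zeta)\,\alpha_2+\tfrac12(\im\zeta)\,\alpha_3,\\
\zeta=dz-ie^{-\omega}d\bar z+\tfrac2\lambda e^{-2i\theta}B_b.
\end{gathered}
\end{equation}

\subsubsection{\textbf{Case 1. $Q=-1$ and $m$ has no critical points}}

Take $\mu$ and $b$ from Lemma \ref{lemb}, and put $\nu=\omega+\mu$ and $r=\frac12e^{\nu/2}$. The coefficient of $n$ in \eqref{beta2} is $d\theta-\frac14{*d\nu}$, and
\[
\zeta=dz-e^{-\omega}w\,d\bar z,\qquad\text{where } w=i(1-re^{-2i\theta}).
\]
The variables $t$ and $\Lambda$ of \cite{BMVV} amount to polar coordinates for $w$. We write
\begin{equation}\label{RD}
w=Re^{2it},\qquad R=\sqrt3\,e^\omega\cot\Lambda,\qquad D=R-\sin2t.
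\end{equation}
The equation $w=Re^{2it}$ is equivalent to
\begin{equation}\label{polar}
re^{-2i(\theta+t)}=\cos2t+iD.
\end{equation}
Taking absolute values gives $D^2=r^2-\cos^22t$, that is,
\begin{equation}\label{Lambda}
\Bigl(\frac{2\sqrt3\,e^\omega}{\tan\Lambda}-2\sin2t\Bigr)^2=e^{\omega+\mu}-2-2\cos4t.
\end{equation}
Differentiating the real part of \eqref{polar} gives $\frac12\cos2t\,d\nu+2D(d\theta+dt)=-2\sin2t\,dt$. So, where $D\neq0$,
\begin{equation}\label{dtheta}
d\theta=-\frac RD\,dt-\frac{\cos2t}{4D}\,d\nu.
\end{equation}
We insert this and $\zeta=dz-\sqrt3\cot\Lambda\,e^{2it}d\bar z$ in \eqref{beta2} and read off
\begin{equation}\label{sys1}
\begin{aligned}
q^{-1}q_t&=-\frac RD\,n,\\
q^{-1}q_u&=\frac14\Bigl(\nu_v-\frac{\nu_u\cos2t}D\Bigr)n+\frac{1-\sqrt3\cot\Lambda\cos2t}2\,\alpha_2-\frac{\sqrt3\cot\Lambda\sin2t}2\,\alpha_3,\\
q^{-1}q_v&=-\frac14\Bigl(\nu_u+\frac{\nu_v\cos2t}D\Bigr)n-\frac{\sqrt3\cot\Lambda\sin2t}2\,\alpha_2+\frac{1+\sqrt3\cot\Lambda\cos2t}2\,\alpha_3.
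\end{aligned}
\end{equation}

This change of variables is valid near every point at which $\cos2\theta\neq r$. Indeed, there
\[
|w|^2-\im w=r(r-\cos2\theta)\neq0.
\]
So $w\neq0$, and \eqref{RD} defines smooth functions $R>0$, $t$ and $\Lambda$ locally. Moreover $RD=|w|^2-\im w\ne0$, and \eqref{dtheta} shows that $(u,v,t)$ are coordinates. They take values in
\[
V=\{(z,t)\in U\times\R\ :\ e^{\omega+\mu}-2-2\cos4t>0\}.
\]
If $r\neq1$ throughout $U$, then $R=\sin2t\pm(r^2-\cos^22t)^{1/2}$ has no zeros on $V$, so $\Lambda$ extends to a solution of \eqref{Lambda} on all of $V$. The conditions $\cos2\theta\ne r$ and $r\neq1$ hold on an open dense set. For the second, note that $\Delta\nu=-4e^\omega\neq0$ wherever $r=1$.

\smallskip\noindent\textbf{Reverse construction.}
Let $p$ be minimal with $Q=-1$, let $\Delta\mu=-e^\mu$, and let $\Lambda$ be a smooth solution of \eqref{Lambda} on $V$, with $\tan\Lambda$ finite and nonzero. Lemma \ref{lemb} supplies $m$ and $b$. The functions $R$ and $D$ of \eqref{RD} have no zeros. The right-hand side of \eqref{polar} has modulus $r$ and is never real, so its principal argument defines a smooth function $\theta$ on $V$ satisfying \eqref{polar}. By \eqref{dtheta}, $\theta_t\neq0$. Hence \eqref{q} defines a local diffeomorphism $V\to L(p,m)$. By Theorem \ref{bundle}, $(p,q)$ is a Lagrangian immersion of $V$, and it satisfies \eqref{sys1}.

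\subsubsection{\textbf{Case 2. $Q=0$ and $m$ has no critical points}}

Here $N$ is constant, and after a left translation of $p$ we have $N=-1$. Then $p$ is imaginary and $n=p$. With $b$ from Lemma \ref{lemb}, put
\[
x=a\,e^{-i(\theta/2+\pi/8)},\qquad y=b\,e^{i(\theta/2-\pi/8)},\qquad\text{so that}\qquad p=xix^{-1},\quad q=yx^{-1}.
\]
Since $p$ is an immersion of $U$ and $x_\theta=-\frac12xi$, we may use $x\in\Sp^3$ as a local coordinate on $L(p,m)$. Let $X_1,X_2,X_3$ be the vector fields $xi,xj,xk$, which satisfy $[X_1,X_2]=2X_3$ and its cyclic permutations. If $\xi_1,\xi_2,\xi_3$ are the dual forms, then $A_x=\xi_1$ and $B_x=\xi_2+i\xi_3$. On the other hand, \eqref{gauge} and Lemmas \ref{lema} and \ref{lemb} give
\[
B_x=-\tfrac\lambda2\,e^{i(\theta+\pi/4)}dz,\qquad B_y=-\tfrac1{2\sqrt2}\,e^{\mu/2}e^{-i(\theta+\pi/4)}d\bar z.
\]
Hence $B_y=\sqrt3\,e^{-2\kappa}\bar B_x$ for a real function $\kappa$ of $z$ alone, so that $X_1\kappa=0$.

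Consider, for any real $\kappa$ with $X_1\kappa=0$, the form $B=\sqrt3\,e^{-2\kappa}(\xi_2-i\xi_3)$. It satisfies $dB=(2i\xi_1-2d\kappa)\wedge B$, so the first equation in \eqref{MC} is equivalent to
\[
A=-\xi_1-(X_3\kappa)\,\xi_2+(X_2\kappa)\,\xi_3.
\]
The bracket relations give $X_1X_2\kappa=2X_3\kappa$ and $X_1X_3\kappa=-2X_2\kappa$, and therefore
\[
dA=(2+X_2X_2\kappa+X_3X_3\kappa)\,\xi_2\wedge\xi_3,\qquad B\wedge\bar B=6i\,e^{-4\kappa}\,\xi_2\wedge\xi_3.
\]
So $A$ and $B$ solve \eqref{MC} exactly when $\kappa$ satisfies the second of the equations
\begin{equation}\label{kappa}
X_1\kappa=0,\qquad X_2X_2\kappa+X_3X_3\kappa=2(3e^{-4\kappa}-1).
\end{equation}
Applied to $y$, this proves \eqref{kappa} and $A_y=A$. Formula \eqref{quot} for $q=yx^{-1}$ now reads
\begin{equation}\label{sys2}
\begin{aligned}
q^{-1}X_1q&=-2\,xix^{-1},\\
q^{-1}X_2q&=-(X_3\kappa)\,xix^{-1}-(1-\sqrt3\,e^{-2\kappa})\,xjx^{-1},\\
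q^{-1}X_3q&=(X_2\kappa)\,xix^{-1}-(1+\sqrt3\,e^{-2\kappa})\,xkx^{-1}.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Reverse construction.}
If $\kappa$ solves \eqref{kappa} on a simply connected domain in $\Sp^3$, then the forms $A,B$ above come from a map $y$, and $q=yx^{-1}$ satisfies \eqref{sys2}. For $p=xix^{-1}$, the values of $\alpha$ on $X_1,X_2,X_3$ are $0$, $-2xjx^{-1}$, $-2xkx^{-1}$. Comparing these with \eqref{sys2}, we see that $(p,q)$ is an immersion and that $\Omega=0$.

\subsubsection{\textbf{Case 3. $Q=-1$ and $m$ is constant}}

Take $b$ constant and put $\theta=-\frac{\sqrt3}2t$. Then \eqref{beta2} is the system
\begin{equation}\label{sys3}
\begin{aligned}
q^{-1}q_t&=-\tfrac{\sqrt3}2\,n,\\
q^{-1}q_u&=\tfrac14\omega_v\,n+\tfrac12(\alpha_2-e^{-\omega}\alpha_3),\\
q^{-1}q_v&=-\tfrac14\omega_u\,n+\tfrac12(\alpha_3-e^{-\omega}\alpha_2).
\end{aligned}
\end{equation}
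Conversely, for any minimal $p$ with $Q=-1$, the map $q=e^{-i\sqrt3t/2}a^{-1}$ solves \eqref{sys3} on $U\times\R$, and $(p,q)$ is a Lagrangian immersion by Theorem \ref{bundle}.

\subsubsection{\textbf{Case 4. The totally geodesic examples}}

If $Q=0$ and $m$ is constant, left translations of $p$ and $q$ give $n=p$ and $m=i$. The submanifold then lies in $\{(q^{-1}iq,q):q\in\Sp^3\}$. We also include here the immersions with constant $p$, which after a left translation lie in $\{1\}\times\Sp^3$. These two three-spheres are the fixed point sets of
\[
(p,q)\mapsto(-p^{-1},iqp^{-1})\qquad\text{and}\qquad(p,q)\mapsto(p^{-1},qp^{-1}),
\]
respectively; the second map is taken from \cite{BMVV2}. Both maps replace $(\alpha,\beta)$ by $(-p\alpha p^{-1},p(\beta-\alpha)p^{-1})$, so they are isometries by \eqref{Jg}. Their fixed point sets are therefore totally geodesic.

\section{Conclusion}\label{conclusion}

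The reverse constructions in Cases 1, 2 and 3 prove the following three theorems. In each of them the system determines $q$ up to a left translation on each component of the domain, and $\alpha_2,\alpha_3,n$ are as in \eqref{frame}.

\begin{theorem}\label{t1}
On a simply connected domain $U\subset\C$, let $\Delta\omega=-8\sinh\omega$ and $\Delta\mu=-e^\mu$. Let $p:U\to\Sp^3$ be the minimal surface with metric $2e^\omega|dz|^2$ and $\sigma(\partial_z,\partial_z)=-1$. Let $\Lambda$ be a smooth solution of \eqref{Lambda}, with $\tan\Lambda$ finite and nonzero, on the set $V\subset U\times\R$ where $e^{\omega+\mu}-2-2\cos4t>0$. Then \eqref{sys1}, with $\nu=\omega+\mu$, $R=\sqrt3e^\omega\cot\Lambda$ and $D=R-\sin2t$, has a solution $q:V\to\Sp^3$, and $(p,q)$ is a Lagrangian immersion.
\end{theorem}

\begin{theorem}\label{t2}
Let $\kappa$ solve \eqref{kappa} on a simply connected domain in $\Sp^3$. Then \eqref{sys2} has an $\Sp^3$-valued solution $q$ on that domain, and $x\mapsto(xix^{-1},q(x))$ is a Lagrangian immersion.
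\end{theorem}

\begin{theorem}\label{t3}
Let $U$, $\omega$ and $p$ be as in Theorem \ref{t1}. Then \eqref{sys3} has a solution $q:U\times\R\to\Sp^3$, and $(p,q)$ is a Lagrangian immersion.
\end{theorem}

Finally, we obtain the classification.

\begin{theorem}\label{main}
Let $f=(p,q):M\to\nks$ be a Lagrangian immersion such that $p$ never has rank three. Near each point of an open dense subset of $M$, up to left translations and a change of coordinates, $f$ is part of
\begin{enumerate}
\item one of the immersions of Theorems \ref{t1}, \ref{t2} and \ref{t3}, or
\item one of the totally geodesic immersions $q\mapsto(1,q)$ and $q\mapsto(q^{-1}iq,q)$.
\end{enumerate}
If $M$ is connected and $f$ is not totally geodesic, then only {\rm(1)} occurs.
\end{theorem}

\begin{proof}
The points near which (1) or (2) holds form an open set. We show that it meets every nonempty open set $O$. If $dp=0$ on $O$, we are in Case 4. Otherwise, by Lemma \ref{rank}, we can shrink $O$ so that $p$ has rank two on it. By Theorem \ref{bundle} we may then assume that $O$ is open in some $L(p,m)$, with $p$ minimal and $m$ antiholomorphic. Shrinking again, we arrange that $Q\equiv0$ or $Q\equiv-1$, and that $m$ is constant or has no critical points. These are the four cases of Section \ref{reverse}. In each of them, (1) or (2) was shown to hold on a dense subset of $O$.

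For the last sentence we use two general facts. Lagrangian submanifolds of strict nearly K\"ahler six-manifolds are minimal (\cite{SS}), and minimal submanifolds of real analytic Riemannian manifolds are real analytic (\cite{Morrey}). So if $M$ is connected and $f$ is totally geodesic on a nonempty open set, it is totally geodesic everywhere.
\end{proof}

\begin{remark}
Theorems \ref{t1}--\ref{main} are the four theorems of \cite[Section 4]{BMVV}, where alternative (2) is excluded by the standing assumption that $f$ is not totally geodesic. A reader comparing them with the arXiv version of November 2016 should note the following.
\begin{itemize}
\item In the first theorem there, the square in \eqref{Lambda} is missing, and the coefficient of $\alpha_2$ in $q^{-1}q_u$ is printed as $\frac12(-1-\sqrt3\cot\Lambda\cos2t)$. Both are misprints: the square is present in their derivation, and their formulas for $\tilde\beta_2,\tilde\beta_3$ give the coefficient in \eqref{sys1}.
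\item In the second, our $\kappa$ is called $\beta$. Their system contains a constant unit quaternion $h$, which the substitution $x\mapsto h^{-1}x$ removes; $h=1$ is the value that matches $p=xix^{-1}$.
\item In the third, the domain is only said to be connected. The surface $p$ is then defined in general on the universal cover, where Case 3 applies without change.
\end{itemize}
\end{remark}

\begin{remark}
Theorem \ref{bundle} also covers the umbilics of $p$ and the critical points of $m$, and its construction is global. For instance, take one of Lawson's closed embedded minimal surfaces (\cite{Lawson}), of any genus, and any antiholomorphic map $m$ from it to $\Sp^2$. Then $L(p,m)$ is a compact embedded Lagrangian submanifold of $\nks$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Anarella} M. Anarella, \emph{A survey on submanifolds of nearly K\"ahler spaces}, arXiv:2401.05175.

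\bibitem{BMVV} B. Bekta\c s, M. Moruz, J. Van der Veken and L. Vrancken, \emph{Lagrangian submanifolds of the nearly K\"ahler $\nks$ from minimal surfaces in $\Sp^3$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{149} (2019); arXiv:1611.03998.

\bibitem{BMVV2} B. Bekta\c s, M. Moruz, J. Van der Veken and L. Vrancken, \emph{Lagrangian submanifolds with constant angle functions of the nearly K\"ahler $\nks$}, J. Geom. Phys. \textbf{127} (2018); arXiv:1611.00958.

\bibitem{Butruille} J.-B. Butruille, \emph{Homogeneous nearly K\"ahler manifolds}, Handbook of pseudo-Riemannian geometry and supersymmetry, Eur. Math. Soc., Z\"urich, 2010, 399--423.

\bibitem{DVW} B. Dioos, L. Vrancken and X. Wang, \emph{Lagrangian submanifolds in the homogeneous nearly K\"ahler $\nks$}, Ann. Global Anal. Geom. \textbf{53} (2018); arXiv:1604.05060.

\bibitem{GG} H. Gluck and W. Gu, \emph{Volume-preserving great circle flows on the 3-sphere}, Geom. Dedicata \textbf{88} (2001), 259--282.

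\bibitem{Gray} A. Gray, \emph{Nearly K\"ahler manifolds}, J. Differential Geom. \textbf{4} (1970), 283--309.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{Lawson} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. \textbf{92} (1970), 335--374.

\bibitem{Lotay} J. D. Lotay, \emph{Ruled Lagrangian submanifolds of the 6-sphere}, Trans. Amer. Math. Soc. \textbf{363} (2011); arXiv:0807.2084.

\bibitem{MS} A. Moroianu and U. Semmelmann, \emph{Generalized Killing spinors and Lagrangian graphs}, Differential Geom. Appl. \textbf{37} (2014), 141--151.

\bibitem{Morrey} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{SS} L. Sch\"afer and K. Smoczyk, \emph{Decomposition and minimality of Lagrangian submanifolds in nearly K\"ahler manifolds}, Ann. Global Anal. Geom. \textbf{37} (2010); arXiv:0904.3683.

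\bibitem{Storm} R. Storm, \emph{A note on Lagrangian submanifolds of twistor spaces and their relation to superminimal surfaces}, Differential Geom. Appl. \textbf{73} (2020); arXiv:1910.09033.

\bibitem{ZDHVW} Y. Zhang, B. Dioos, Z. Hu, L. Vrancken and X. Wang, \emph{Lagrangian submanifolds in the 6-dimensional nearly K\"ahler manifolds with parallel second fundamental form}, J. Geom. Phys. \textbf{108} (2016), 21--37.

\end{thebibliography}

\end{document}
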